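\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainThm}{Main Theorem}
\newtheorem*{SimpMain}{Simplified Main Theorem}
\newtheorem*{IntroConj}{Theorem \ref{thm:conj}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ob}[1]{\overline{#1}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\bd}{\partial}

\begin{document}

\title{Refilling Meridians without Sutures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach a 2--handle to an irreducible 3--manifold along a curve $a$ in a boundary component of any genus at least two. If the result is reducible and has no lens space summand, then the Euler characteristic of an essential surface bounds the number of times its boundary reverses direction across $a$. Taylor's inequalities of this kind require a taut sutured structure and lose strength each time the surface crosses a suture. Ours uses no sutures and is proved by counting winding numbers. With it we finish the proof of Scharlemann's conjecture on refilling meridians of a genus two handlebody, extend part of that conjecture to every genus, and obtain new cases of a conjecture of Scharlemann and Wu.
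\end{abstract}

\maketitle

\section{Introduction}

\subsection{Refilling and 2--handle addition}
Let $W$ be a handlebody in a 3--manifold $M$, with exterior $N$. Restoring a neighborhood of an essential disc $\alpha\subset W$ attaches a 2--handle to $N$ along $a=\bd\alpha$. The result is written $M[\alpha]$ or $N[a]$. For $W$ of genus two, Scharlemann \cite{S} conjectured that, under mild hypotheses, two such refillings can both be reducible or boundary-reducible only if $W$ is unknotted or the two discs are ``aligned''. Taylor proved most of a version of this under additional hypotheses in \cite{T1}. In \cite{T3} he proved the conjecture unless $N$ contains an essential annulus joining $\bd M$ to a meridian of $W$. We remove that exception.

\begin{IntroConj}
Scharlemann's conjecture is true.
\end{IntroConj}

Taylor's work rests on the Main Theorem of \cite{T1}. Suppose that sutures $\gamma\cup a$ make $N$ taut, that $(N[a],\gamma)$ is not taut, and that $Q\subset N$ is an incompressible surface with no sphere component and no disc component missing the sutures. His theorem says that $Q$ has an ``$a$--torsion $2g$--gon'', or $H_1(N[a])$ has torsion, or
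\begin{equation}\label{eq:taylor}
-2\chi(Q)+|\bd Q\cap\gamma|\ \geq\ |\bd Q\cap a|.
\end{equation}
In \cite{T2} he reduced the first two alternatives to a boundary compression and a (lens space, core) summand, provided that the regions adjacent to $a$ are both thrice-punctured spheres or both once-punctured tori. In genus two the sutures can be chosen to meet $\bd Q$ efficiently. In higher genus there is no such control. Guo \cite{G}, for example, applies \cite{T2} in higher genus only after reducing his problem to a single genus four configuration.

We show that for reducible $N[a]$ the sutures can be discarded. Let $\M(Q)$ be the number of arcs of $\bd Q-a$ that leave and return to $a$ on the same side. If $a$ separates, then $\M(Q)=|\bd Q\cap a|$.

\begin{SimpMain}
Suppose that $N$ is irreducible and that $N[a]$ is reducible with no lens space summand. Let $Q\subset N$ be incompressible, with no $a$--boundary compressing disc, no sphere component, and no disc component disjoint from $a$. Then $-2\chi(Q)\geq \M(Q)/2$. If $Q$ has no $a$--torsion $2g$--gon, then
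\begin{equation}\label{eq:main}
-2\chi(Q)\ \geq\ \M(Q).
\end{equation}
\end{SimpMain}

An arc of $\bd Q-a$ not counted by $\M(Q)$ must cross $\gamma$. So \eqref{eq:main} implies \eqref{eq:taylor} for every choice of sutures, taut or not. Inequality \eqref{eq:main} is sharp in arbitrarily large genus, and the hypothesis on lens spaces cannot be dropped. The full theorem needs only an essential planar surface with boundary parallel to $a$, so it can apply even when $N[a]$ is irreducible. It does not recover Taylor's conclusions about the Thurston norm. Where \cite{T2} applies, that paper has smaller exceptional cases than ours.

There are two further applications. Theorem \ref{thm:refill} concerns refilling in every genus. Theorem \ref{thm:SW} shows that, on a simple manifold, a separating curve $a$ as above meets every degenerating curve at most twice. Taylor \cite{T3} proved this for genus two boundary, with no hypothesis on lens spaces.

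The count in Section \ref{sec:main} is modelled on Chen's proof \cite{C} of the Duncan--Howie spectral gap for free products. Finding Scharlemann cycles inside larger faces is an idea of Hayashi and Motegi \cite{HM}. Reading the labels along $\bd Q$ as $1,\dots,p,p,\dots,1$ is standard for separating curves; see \cite{ZQL}. The main new step is the use of planarity to control the cycles that occur at the two ends of the 2--handle.

\subsection{Notation}
Manifolds and surfaces are compact and orientable, and 3--manifolds are connected. A lens space has non-trivial finite cyclic fundamental group. Throughout, $N$ is irreducible, $F$ is a component of $\bd N$ of genus at least two, and $a\subset F$ is an essential simple closed curve with annular neighborhood $A$. A 3--manifold is \defn{simple} if it contains no essential sphere, disc, annulus or torus.

\section{Intersection Graphs}

\subsection{Definitions}
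Let $Q\subset N$ be a properly embedded oriented surface whose boundary meets $A$ in $\mu$ spanning arcs, called \defn{passes}. An arc of $\bd Q$ outside $A$ is a \defn{returning arc} if its ends lie on the same component of $\bd A$, and a \defn{through arc} otherwise. Thus $\M(Q)$ is the number of returning arcs. Counting endpoints shows that $\M(Q)/2$ of them are based on each component of $\bd A$.

\begin{definition}[cf.\ \cite{T1}]
An \defn{$a$--torsion $2g$--gon} for $Q$ is a disc in $N$, with interior disjoint from $Q$, whose boundary consists alternately of $g$ arcs in $Q$ and $g$ arcs in $A$. The latter must all cross one rectangle of $A-\bd Q$, from one pass to the next, in the same direction. If $g=1$ the disc is an \defn{$a$--boundary compressing disc}; its arc in $Q$ need not be essential.
\end{definition}

\begin{definition}
An \defn{$a$--planar surface} is a connected incompressible planar surface $P\subset N$, not a boundary-parallel annulus, whose boundary consists of $p\geq1$ cores of $A$ and at most one \defn{outer} curve disjoint from $A$.
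\end{definition}

If $N[a]$ is reducible, take an essential sphere meeting the 2--handle in as few discs as possible. Its intersection with $N$ is an $a$--planar surface with no outer curve. In the same way, if a curve $c\subset\bd N-F$ bounds a disc in $N[a]$ but not in $N$, there is an $a$--planar surface with outer curve $c$.

We use two standard facts.

\begin{lemma}\label{lem:lens}
Let $S$ be a sphere or disc in a 3--manifold, and let $R$ be a rectangle meeting $S$ in two opposite sides. Let $D$ be a disc with interior disjoint from $S\cup R$, whose boundary lies in $S\cup R$ and runs across $R$ between those sides $g\geq2$ times, always in the same direction. Then the manifold has a lens space summand.
\end{lemma}

\begin{proof}
A regular neighborhood of $S\cup R\cup D$ is a punctured lens space with fundamental group $\Z/g$.
\end{proof}

\begin{lemma}[{\cite[Proposition 3.1]{T1}, after \cite[Section 2.6]{CGLS}}]\label{lem:gabai}
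Let $Q$ be incompressible. Suppose that a disc in $N[a]$ meets the cocore of the 2--handle at least once and always with the same sign, and that its boundary meets $Q$ fewer than $\mu$ times. Then $Q$ has an $a$--torsion $2g$--gon for some $g\geq1$.
\end{lemma}

\subsection{The graph on $P$}\label{sec:graph}
Suppose that $Q$ is incompressible and has no $a$--boundary compressing disc. Let $P$ be an $a$--planar surface whose outer curve, if any, misses $\bd Q$. Write $A=a\times[0,p]$, so that the passes are vertical and the curves of $\bd P\cap A$ are $a\times\{i-\frac12\}$ for $i=1,\dots,p$. Isotope $P$ rel boundary so that no circle of $P\cap Q$ bounds a disc in either surface.

Cap off $\bd P$ to form a sphere. The cap of $a\times\{i-\frac12\}$ is the \defn{vertex} $i$, and the arcs of $P\cap Q$ are the \defn{edges}. Each vertex has valence $\mu$. Let $\infty$ be a point of the outer cap, or a point of $P-Q$ if there is no outer curve. Since $Q$ has no $a$--boundary compressing disc, every disc that is cut off by a loop and misses $\infty$ contains a vertex in its interior.

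Orient $P$. Two vertices are \defn{parallel} if their boundaries are coherently oriented in $A$. A pass is \defn{forward} or \defn{backward} according as the coordinate $t\in[0,p]$ increases or decreases along it. The two ends of an edge are points of $\bd P\cap\bd Q$ of opposite sign. This gives the \defn{parity rule}: an edge joins parallel vertices if and only if it joins a forward pass to a backward pass.

\section{Attaching a 2--handle}\label{sec:main}

\begin{MainThm}
Let $Q\subset N$ be an incompressible surface with no $a$--boundary compressing disc, no sphere component, and no disc component disjoint from $a$. Suppose that $N$ contains an $a$--planar surface whose outer curve, if any, is disjoint from $\bd Q$. Then at least one of the following holds:
\begin{enumerate}
\item $N[a]$ has a lens space summand.
\item $-2\chi(Q)\geq\M(Q)$.
\item $Q$ has an $a$--torsion $2g$--gon with $g\geq2$, and
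\[
-2\chi(Q)\geq\tfrac12\M(Q)\qquad\text{and}\qquad-2\chi(Q)>\M(Q)-\tfrac12\mu .
\]
\end{enumerate}
\end{MainThm}

If $\mu=0$, then (2) is immediate. So assume that $\mu>0$, and arrange $P$ and $Q$ as in Section \ref{sec:graph}.

\subsection{Winding numbers}
Define a \defn{position} map $\theta\colon\bd Q\to\R/2p\Z$ as follows. Put $\theta=t$ on forward passes and $\theta=-t$ on backward passes, so that $\theta$ increases by $p$ along every pass. On a returning arc let $\theta$ be constant; its value there is $0$ or $p$. Along a through arc let $\theta$ decrease by $p$. On components of $\bd Q$ that miss $A$, let $\theta$ be constant. The total increase of $\theta$ around $\bd Q$ is
\[
p\mu-p(\mu-\M(Q))=p\M(Q).
\]

An end of an edge at vertex $i$ has position $\pm(i-\frac12)$. By the parity rule, the two ends of an edge have different positions. If an edge is traversed from $v$ to $v'$, its \defn{drop} is the number in $(0,2p)$ congruent to $\theta(v)-\theta(v')$. The drops of an edge in its two directions sum to $2p$.

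Let $L$ be a non-empty set of vertices. Cut $Q$ along every edge having at least one end in $L$, and call the components \defn{$L$--faces}. The boundary of an $L$--face $X$ consists of \defn{sides} (copies of edges), \defn{corners} (arcs of $\bd Q$), and possibly circles of $\bd Q$ missing $A$. Give $\bd X$ its boundary orientation. Define an integer $w(X)$ by
\[
2p\,w(X)=\sum_{\text{sides}}(\text{drop})-\sum_{\text{corners}}(\text{increase of }\theta),
\]
and define the \defn{excess} of $X$ to be $e(X)=w(X)-\chi(X)$. Call $X$ \defn{negative} if $e(X)<0$. When $L$ is the set of all vertices, the $L$--faces are called \defn{fine} faces.

\begin{lemma}\label{lem:sum}
The excess of an $L$--face is the sum of the excesses of the fine faces it contains. Moreover,
\[
\sum_X e(X)=-\chi(Q)-\tfrac12\M(Q),
\]
where the sum is over all $L$--faces.
\end{lemma}

\begin{proof}
Cutting along one more edge adds $1$ both to $\sum w$ and to $\sum\chi$. If we have cut along $E$ edges, then $\sum w=E-\M(Q)/2$ and $\sum\chi=E+\chi(Q)$.
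\end{proof}

The positions $\pm(i-\frac12)$ with $i\in L$, and their lifts to $\R$, are called \defn{walls}. A \defn{zone} is a closed interval between consecutive walls. Lift $\theta$ to $\R$ along a boundary circle of an $L$--face, decreasing it along each side by the drop.

\begin{lemma}\label{lem:zone}
A negative $L$--face $X$ is a disc with $e(X)=-1$. Its corners contain no through arc, and the lift of $\theta$ along $\bd X$ is a closed path lying in a single zone.
\end{lemma}

\begin{proof}
For $x\in\R$, let $\lceil x\rceil$ be the least wall that is at least $x$. Take a circle of $\bd X$ that has sides, and suppose that its $j$th corner runs from $x_j$ to $y_j$ in the lift. Drops are positive, so $x_{j+1}<y_j$.

We have cut along an edge at every point where a pass meets a wall. Hence, if the $j$th corner contains no through arc, $\lceil y_j\rceil$ is the least wall greater than $x_j$. If it does contain a through arc, then the two passes it joins cover the same interval of $\R$. The corner begins at or after the last wall of that interval and ends at or before the first, so $\lceil y_j\rceil\leq x_j$. In both cases
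\[
\lceil y_{j+1}\rceil\leq\lceil y_j\rceil ,
\]
and the inequality is strict if the $(j+1)$st corner contains a through arc.

It follows that every boundary circle contributes a non-negative amount to $w(X)$. If the contribution is zero, then the lift closes up, there is no through arc, and $\lceil y_j\rceil$ is constant. All the corners then lie in the zone ending at that wall, and therefore so do the sides.

Since $w(X)\geq0$, a negative face is a sphere or a disc with $w(X)=0$. By hypothesis it is not a sphere or a disc without sides. The lemma follows.
\end{proof}

For the rest of the proof, assume that $N[a]$ has no lens space summand.

\begin{lemma}\label{lem:ends}
Every corner of a negative fine face contains a returning arc. A negative $L$--face lies either in the zone containing $0$ or in the zone containing $p$. In the first case, one of its sides joins the vertex $m=\min L$ to a parallel vertex $i\leq m$. In the second case, one of its sides joins $m'=\max L$ to a parallel vertex $i\geq m'$.
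\end{lemma}

\begin{proof}
Let $X$ be a negative fine face with $g$ sides. By Lemma \ref{lem:zone}, all of its corners run across one zone $[j-\frac12,j+\frac12]$. Suppose that $j$ is not $0$ or $p$ modulo $2p$. Then the corners all cross the annulus $A'\subset A$ between two consecutive curves of $\bd P$, in the same direction. Since $X$ is a disc, its interior misses $P$.

If $g\geq2$, apply Lemma \ref{lem:lens} to the sphere or disc in $N[a]$ obtained by capping the curves $\bd P\cap A$. This gives a lens space summand, contrary to assumption. If $g=1$, boundary-compressing $A'$ along $X$ gives a disc with boundary on $P$. As $P$ is incompressible and $N$ is irreducible, $P$ is an annulus parallel to $A'$, which is also impossible. This proves the first statement.

Now let $X$ be a negative $L$--face. By Lemma \ref{lem:sum} it contains a negative fine face, so one of its corners contains a returning arc. Its zone therefore contains $0$ or $p$.

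Suppose that the zone is $[-(m-\frac12),\,m-\frac12]$. The lifted boundary crosses $0$ upward along a corner, so it crosses $0$ downward along some side. That side joins a forward pass to a backward pass, and hence joins parallel vertices. Both vertices are at most $m$ and one of them is in $L$, so one of them is $m$. The other case is symmetric.
\end{proof}

\subsection{Proof of the Main Theorem}
Call a vertex $m$ \defn{low} if no edge joins it to a parallel vertex $i\leq m$. Call it \defn{high} if no edge joins it to a parallel vertex $i\geq m$. Suppose that we can find a low vertex $m$ and a high vertex $m'$ with $m\leq m'$. For $L=\{m,m'\}$ there are then no negative faces, by Lemma \ref{lem:ends}, and Lemma \ref{lem:sum} gives conclusion (2).

If the graph has no loops, take $m=1$ and $m'=p$. Otherwise choose a loop, based at a vertex $u$, that cuts off a disc $D$ containing neither $\infty$ nor any other loop. Let $V$ be the set of vertices in the interior of $D$. It is non-empty, no vertex of $V$ carries a loop, and every edge at a vertex of $V$ has its other end in $V\cup\{u\}$.

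\subsubsection*{Case 1: some vertex of $V$ is not parallel to $u$}
The least such vertex is low and the greatest is high. So (2) holds.

\subsubsection*{Case 2: all of $V$ is parallel to $u$, and $\min V<u<\max V$}
Then $\min V$ is low and $\max V$ is high. Again (2) holds.

\subsubsection*{Case 3: all of $V$ is parallel to $u$, and $u<\min V$ or $u>\max V$}
Reversing the coordinate $t$ if necessary, assume that $u<\min V$. Let $s$ be the number of edges from $u$ to $V$. The loop uses two edge-ends at $u$, so $s\leq\mu-2$. Lemma \ref{lem:gabai}, applied to a slightly shrunken copy of $D$, gives an $a$--torsion $2g$--gon. By hypothesis, $g\geq2$.

The vertex $m'=\max V$ is high. Take any $m\in V$, put $L=\{m,m'\}$, and let $\nu(m)$ be the number of negative $L$--faces. By Lemmas \ref{lem:sum} and \ref{lem:zone},
\begin{equation}\label{eq:nu}
-2\chi(Q)\geq\M(Q)-2\nu(m).
\end{equation}
A negative $L$--face $X$ lies in the zone containing $0$. Each of its sides joins $m$ to a smaller vertex, which is parallel to $m$. So each side runs from a positive position to a negative one. Consequently each corner of $X$ contains a returning arc at position $0$.

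We claim that $X$ has at least two sides. Suppose that it has only one side, and so only one corner $\kappa$. Every edge in $X$ has both ends on $\kappa$, and an outermost one cuts off a negative fine face with a single corner. By Lemma \ref{lem:ends}, that corner contains the unique returning arc in $\kappa$. The edges in $X$ are therefore nested around this arc. Working outward, they join position $-(i-\frac12)$ to position $i-\frac12$ for $i=1,2,\dots$ in turn. The side of $X$ is then a loop at $m$, a contradiction. This proves the claim.

There are $\M(Q)/2$ returning arcs at position $0$, and each negative face uses at least two of them. Thus $\nu(m)\leq\M(Q)/4$, and \eqref{eq:nu} gives the first inequality of (3).

For the second, let $d(m)$ be the number of edges from $m$ to smaller vertices. Such an edge is traversed from its positive end to its negative end by only one of its two copies. Hence $2\nu(m)\leq d(m)$. Put $k=|V|$. Each edge with an end in $V$ is counted once in $\sum_{m\in V}d(m)$, so this sum is $(k\mu+s)/2$. Since $d(m')=\mu$,
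\[
\sum_{m\in V-\{m'\}}d(m)=\frac{(k-2)\mu+s}{2}<(k-1)\frac{\mu}{2}.
\]
So $k\geq2$, and some $m$ has $d(m)<\mu/2$. For this $m$, inequality \eqref{eq:nu} gives $-2\chi(Q)>\M(Q)-\mu/2$. \qed

\begin{example}
Let $S$ be a surface of genus $h\geq1$ with one boundary curve, and let $Y$ be a 3--manifold bounded by a torus. Form $N$ by gluing $S\times I$ to $Y$ along $\bd S\times I$ and an annulus $P\subset\bd Y$ of slope $r$. Let $a$ be the core of $\bd Y-P$. Then $a$ separates the genus $2h$ surface $\bd N$, and $N[a]$ is the connected sum of the Dehn filling $Y(r)$ with a product.

Suppose that $Q_Y\subset Y$ has two parallel, oppositely oriented boundary curves, each meeting $r$ exactly $n$ times. Attach $n$ parallel copies of $\delta\times I$, where $\delta$ is an essential arc in $S$. The result is an orientable surface $Q$ with $\M(Q)=2n$ and $\chi(Q)=\chi(Q_Y)-n$. In both of the following cases, an outermost arc argument using $P$ shows that $Q$ satisfies the hypotheses of the Main Theorem.
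\begin{itemize}
\item Let $Y$ be the trefoil exterior, $Y(r)$ the Poincar\'e sphere, and $Q_Y$ the cabling annulus. Then equality holds in (2).
\item Let $Y$ be a solid torus, $Q_Y$ a pair of meridian discs, and $n=2$. Then $\chi(Q)=0$ and $\M(Q)=4$. So conclusion (1) cannot be omitted.
\end{itemize}
\end{example}

\begin{remark}
We do not know whether (2) always holds when (1) fails. Nor do we know whether (1) can be narrowed to a (lens space, core) summand, as it is in the setting of \cite{T2}.
\end{remark}

\section{Constructing $Q$}

This section adapts the constructions of \cite[Section 5]{T1} and \cite[Section 3]{T3} to arbitrary genus. Let $b\subset F$ be an essential curve. If $b$ is non-separating, a \defn{companion} of $b$ is a curve $b^*$ bounding a once-punctured torus in $F$ that contains $b$. An essential curve in $F-b$ is inessential in $\bd N[b]$ exactly when it is parallel to $b$ or is a companion of $b$.

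Suppose that $Q\subset N$ has boundary disjoint from $b$. Write $\ob Q\subset N[b]$ for the surface obtained by attaching disjoint boundary-parallel discs, called \defn{caps}, to those curves of $\bd Q$ that are inessential in $\bd N[b]$. We regard the caps as lying in a neighborhood of $F$ and the 2--handle, outside $N$.

\begin{lemma}\label{lem:Q}
Suppose that $N$ is boundary-irreducible and that either
\begin{itemize}
\item[(I)] $N[b]$ contains an essential sphere or disc $\ob R$, or
\item[(II)] $N$ is simple and $N[b]$ is not.
\end{itemize}
Then, after possibly replacing $b$ by a companion, there is a connected surface $Q\subset N$ with boundary disjoint from $b$ such that:
\begin{itemize}
\item[(a)] some curve of $\bd Q$ is parallel to $b$, and every capped curve is parallel to $b$ or is a companion of $b$;
\item[(b)] $Q$ is incompressible and has no boundary compressing disc meeting $F$;
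\item[(c)] in case (I), $\ob Q$ is a sphere or disc and $\bd Q-F\subset\bd\ob R$; in case (II), $\chi(\ob Q)\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (I), call a surface \defn{eligible} if it is an essential sphere or disc whose boundary on $\bd N-F$ is contained in $\bd\ob R$. In case (II), call every essential sphere, disc, annulus or torus eligible. If some $N[b^*]$ contains an eligible surface, replace $b$ by $b^*$, which has no companions. In case (II), if $N[b]$ now contains an essential sphere or disc, discard the annuli and tori from the eligible class. Thus annuli and tori are considered only when $N[b]$ is irreducible and boundary-irreducible.

Choose $Q$ so that $\ob Q$ is eligible and has as few caps as possible. No curve of $\bd Q$ is inessential in $F$, since an innermost one could be removed. If no curve of $\bd Q$ were parallel to $b$, then $\ob Q$ would lie in $N$ or in some $N[b^*]$, and it would be essential there. This has been excluded, so (a) and (c) hold.

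Suppose that (b) fails, and let $Q'$ be the result of a compression, or of a boundary compression along an arc $\delta\subset F$. The arc $\delta$ approaches $\bd Q$ from the same side of $Q$ at both ends. Hence, by (a), $\bd Q'$ misses a copy of $b$. In each case we find an eligible surface with fewer caps, which is a contradiction.

\emph{Case 1: a compression.} The compressing curve bounds a disc in $\ob Q$, and every such disc contains a cap. If $\ob Q$ is a sphere, one of the two resulting spheres is essential. Otherwise the non-spherical component is an essential disc or is isotopic to $\ob Q$.

\emph{Case 2: $\delta$ joins distinct curves, at least one of them capped.} Then $\ob{Q'}$ is isotopic to $\ob Q$ and has fewer caps.

\emph{Case 3: both ends of $\delta$ are on uncapped curves.} An essential annulus in an irreducible, boundary-irreducible manifold is boundary-incompressible. So the compressing arc in $Q$ cuts a disc off $\ob Q$, and every such disc contains a cap. If $\ob Q$ is a disc, one of the two resulting discs is essential. If $\ob Q$ is an annulus, the resulting annulus is isotopic to it.

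\emph{Case 4: $\delta$ joins a capped curve to itself.} The cap and a band along $\delta$ form an annulus $B$ bounded by the two new curves $c_1,c_2$ of $\bd Q'$.

Suppose first that $c_1$ and $c_2$ are inessential in $\bd N[b]$. Then $\ob{Q'}$ comes from surgering $\ob Q$ along the core of $B$. This core bounds a disc in $\ob Q$, and every such disc contains a cap other than the one in $B$. As in Case 1 there is an eligible component. It has lost at least two caps and gained at most one.

Otherwise $B$ is parallel to an annulus in $\bd N[b]$. The surface $\ob Q$ is then isotopic to $\ob{Q'}\cup B$, and $\ob{Q'}$ has fewer caps than $\ob Q$. If $\ob Q$ is a sphere or disc, some component of $\ob{Q'}$ is an essential disc bounded by $c_1$ or $c_2$. If $\ob Q$ is an annulus or torus, then $c_1$ and $c_2$ are essential in $\ob Q$ because $N[b]$ is boundary-irreducible. So $\ob{Q'}$ consists of incompressible annuli. If all of them were boundary-parallel, $\ob Q$ would be homotopic rel boundary into $\bd N[b]$, and hence boundary-parallel \cite[Section 5]{Wa}. So one of them is eligible.
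\end{proof}

\begin{corollary}\label{cor:Q}
Let $Q$ be given by Lemma \ref{lem:Q}, with $\bd Q$ meeting $a$ minimally. Then $Q$ has no $a$--boundary compressing disc. If $\ob Q$ is a sphere or disc and $N[b]$ has no lens space summand, then $Q$ has no $a$--torsion $2g$--gon.
\end{corollary}

\begin{proof}
By (b), an $a$--boundary compressing disc would meet $Q$ in an inessential arc. An arc of $a$ and an arc of $\bd Q$ would then together bound a disc in $N$, and hence a disc in $F$. This contradicts minimality. The second statement follows from Lemma \ref{lem:lens} with $S=\ob Q$.
\end{proof}

\section{Refilling Meridians}

Let $W$ be a handlebody of genus at least two in the interior of $M$. Let $N$ be its exterior and put $F=\bd W$. Let $\alpha,\beta\subset W$ be essential discs with boundaries $a,b$.

\begin{theorem}\label{thm:refill}
Suppose that $M$ has no lens space summand, that $N$ is irreducible and boundary-irreducible, and that $\alpha$ and $\beta$ cannot be isotoped to be disjoint. Then:
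\begin{enumerate}
\item If $M[\alpha]$ is reducible, then $M[\beta]$ is irreducible and boundary-irreducible.
\item No essential curve on $\bd M$ bounds a disc in both $M[\alpha]$ and $M[\beta]$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) fails, there is an $a$--planar surface $P$ with no outer curve, and there is an essential sphere or disc $\ob R\subset M[\beta]$. If (2) fails for a curve $c$, let $\ob R\subset M[\beta]$ be a disc bounded by $c$. Let $P$ be an $a$--planar surface whose outer curve is a disjoint parallel copy of $c$. In either case, let $Q$ be given by Lemma \ref{lem:Q}(I), with $\bd Q$ meeting $a$ minimally. The outer curve of $P$, if any, misses $\bd Q$.

A companion $b^*$ of $b$ bounds a disc in $W$, and this disc cuts off a solid torus with meridian $\beta$. If $a$ missed $b^*$, it would lie on that solid torus, since it meets $b$. It would then be parallel to $b$ or $b^*$, which is impossible. Thus every capped curve of $\bd Q$ bounds a disc in $W$ and meets $a$.

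Two curves that bound discs in $W$ have algebraic intersection number zero. So each capped curve contains at least two returning arcs. If there are $n$ capped curves, then
\[
\M(Q)\geq2n>2n-2\chi(\ob Q)=-2\chi(Q).
\]
The manifolds $N[a]$, $N[b]$ and $N[b^*]$ all embed in $M$, so none of them has a lens space summand. By Corollary \ref{cor:Q}, $Q$ has no $a$--torsion $2g$--gon. All three conclusions of the Main Theorem fail, a contradiction.
\end{proof}

\subsection{Scharlemann's conjecture}
Now let $W$ have genus two. Following \cite{S}, the pair $(M,W)$ is \defn{admissible} if:
\begin{itemize}
\item every sphere in $M$ separates, and $M$ has no lens space summand;
\item any two essential curves of $\bd M$ that compress in $M$ are isotopic in $\bd M$;
\item $N$ is irreducible, and $\bd M$ is incompressible in $N$.
\end{itemize}
\emph{Aligned} pairs of discs are defined in \cite[Section 2]{S}. We need only the fact that disjoint discs are aligned.

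\begin{theorem}\label{thm:conj}
If $(M,W)$ is admissible, then at least one of the following holds:
\begin{itemize}
\item $M=S^3$ and $W$ is unknotted;
\item one of $M[\alpha]$, $M[\beta]$ is irreducible and boundary-irreducible;
\item $\alpha$ and $\beta$ are aligned.
\end{itemize}
\end{theorem}

\begin{proof}
Scharlemann \cite[Section 2]{S} proved the statement when $N$ is boundary-reducible. So assume that $N$ is boundary-irreducible and that $\alpha$ and $\beta$ cannot be isotoped to be disjoint. We show that the second conclusion holds.

Under these hypotheses, Taylor \cite[Corollary 6.2]{T3} proved that either the second conclusion holds or $N$ contains an essential annulus with one boundary curve on $\bd M$. This settles the case in which $M$ is closed.

Suppose that $\bd M$ is non-empty and that the second conclusion fails. By Theorem \ref{thm:refill}(1), applied in both orders, $M[\alpha]$ and $M[\beta]$ are both irreducible. Both are therefore boundary-reducible. An irreducible 3--manifold with a compressible torus boundary component is a solid torus, and these two manifolds have disconnected boundary. So the boundary tori coming from $W$ are incompressible, and each manifold has a compressing disc with boundary on $\bd M$. By admissibility, the two boundary curves are isotopic. This contradicts Theorem \ref{thm:refill}(2).
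\end{proof}

\section{Degenerating Handle Additions}

Suppose that $N$ is simple. A curve $b\subset F$ is \defn{degenerating} if $N[b]$ is not simple, and it is \defn{basic} if none of its companions is degenerating. Scharlemann and Wu \cite[Conjecture 2]{SW} conjectured that two basic degenerating curves meet at most five times.

For a separating curve $a$ with $N[a]$ reducible, the curves $a$ and $b$ are known to be disjoint when $N[b]$ is boundary-reducible \cite{SW}, and when $b$ is separating and $N[b]$ is reducible \cite{G}. Taylor \cite[Corollary 5.4]{T3} proved that $|a\cap b|\leq2$ for every degenerating $b$ when $F$ has genus two. Toroidal--reducible pairs have also been studied by Chan-Palomo; see the references in \cite{G}. Lens space summands aside, we obtain Taylor's bound in every genus.

\begin{theorem}\label{thm:SW}
Let $N$ be simple, and let $a\subset F$ be a separating curve such that $N[a]$ is reducible and has no lens space summand. Then every degenerating curve $b\subset F$ can be isotoped to meet $a$ at most twice.
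\end{theorem}

\begin{proof}
Assume that $a$ and $b$ cannot be made disjoint. We first show that every companion $b^*$ of $b$ meets $a$ at least four times. Let $T$ be the once-punctured torus containing $b$ and bounded by $b^*$, and put $a$ and $b^*$ in minimal position. If $a$ missed $b^*$, it would be a separating curve in $T$. It would then be parallel to $b^*$ and so disjoint from $b$. If $a$ met $b^*$ exactly twice, then $a\cap T$ would be a single essential arc. Some closed curve in $T$ would then cross $a$ exactly once, which is impossible because $a$ separates.

Let $Q$ be given by Lemma \ref{lem:Q}(II), with $n$ capped curves and with $\bd Q$ meeting $a$ minimally. Each capped curve is parallel to the original curve $b$ or is a companion of it. In particular, $\mu>0$. Since $a$ separates, $\M(Q)=\mu$. The Main Theorem and Corollary \ref{cor:Q} give
\[
\tfrac12\mu<-2\chi(Q)=2n-2\chi(\ob Q)\leq2n.
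\]
So some capped curve meets $a$ fewer than four times. It is not a companion, so it is parallel to $b$. Since $|a\cap b|$ is even, it equals $2$.
\end{proof}

\end{document}
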